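\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\sym}{\mathrm{S}}
\newcommand{\alt}{\mathrm{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Covers and pairwise generating sets of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma(G)$ be the least number of proper subgroups whose union is the finite group $G$. The value of $\sigma(\sym_n)$ is known when $n$ is odd, when $n$ is divisible by $6$, and when $n\le 14$. We find it in all the remaining cases. To do so, we identify permutations that lie in the same maximal subgroups, which leads to an extremal problem about partitions of a set into three parts.

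The same reduction gives, for all sufficiently large even $n$, the exact value of $\omega(\sym_n)$, the largest size of a set of permutations any two of which generate $\sym_n$. It follows that, for large $n$, the numbers $\omega(\sym_n)$ and $\sigma(\sym_n)$ are equal precisely when $n$ is odd or divisible by $3$.
\end{abstract}

\maketitle

\section{Introduction}

Every noncyclic finite group $G$ is a union of proper subgroups. The least number of subgroups required is the \emph{covering number} $\sigma(G)$, introduced by Cohn \cite{Cohn}. No proper subgroup contains a generating pair, so $\sigma(G)$ is at least the largest size $\omega(G)$ of a set of elements that generate $G$ pairwise. This is the clique number of the generating graph of $G$.

Tomkinson \cite{Tom} found the covering numbers of all soluble groups, and the symmetric groups have since received much attention. Mar\'oti \cite{Mar05} proved that $\sigma(\sym_n)=2^{n-1}$ for odd $n\neq 9$, and that $\sigma(\sym_n)$ is asymptotic to $\frac12\binom{n}{n/2}$ for even $n$. The degree $9$ and the even degrees up to $14$ were settled in \cite{AAS,Cohn,KNS,OS}, and Swartz \cite{Swartz} dealt with the multiples of $6$ from $18$ onwards. To our knowledge, no value of $\sigma(\sym_n)$ has been determined with $n\ge16$ and $n\equiv\pm2\pmod 6$.

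We determine all of these values, and so complete the calculation of $\sigma(\sym_n)$. Theorem~\ref{thm:sigma} shows that for even $n\geq 16$,
\[
\sigma(\sym_n)=\frac12\binom{n}{n/2}+
\begin{cases}
\sum_{i=0}^{k}\binom ni & \text{if } n=3k+2,\\[3pt]
\sum_{i=0}^{k-2}\binom ni+\binom nk & \text{if } n=3k+1\neq 22.
\end{cases}
\]
The degree $22$ is a true exception, with $\sigma(\sym_{22})=558472$.

Less is known about the clique number. Blackburn \cite{Black} proved that $\omega(\sym_n)=2^{n-1}$ for all large odd $n$. For even $n$, Fumagalli, Garonzi and Mar\'oti \cite{FGM} showed that $\omega(\sym_n)$ is asymptotic to $\frac12\binom{n}{n/2}$. In Theorem~\ref{thm:omega} we give its exact value for all large even $n$. It equals $\sigma(\sym_n)$ when $6$ divides $n$, and is smaller otherwise.

Our approach comes from Cameron, Lucchini and Roney-Dougal \cite{CLRD}. They call two elements equivalent if they lie in the same maximal subgroups, and represent each class by its fixed points on the cosets of those subgroups. They also observe that the class of a typical permutation is governed by its partition into cycles. From this point of view, $\sigma$ and $\omega$ are the transversal and matching numbers of a single hypergraph. For $\sym_n$ with $n$ even, the difficulty lies in the edges that correspond to partitions with three parts.

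The lower bounds in \cite{Mar05,Swartz} rest on counting how many elements of chosen conjugacy classes one subgroup can cover. We use this idea too, but it cannot be enough, because in our degrees there is a fractional cover of weight less than $\sigma(\sym_n)$. We supplement it with two inequalities. One is modelled on Kleitman's averaging over partitions \cite{Kl}. The other comes from Lov\'asz's proof \cite{Lov} of the Erd\H{o}s--Ko--Rado theorem, a theorem that was already applied to $\sym_{10}$ in \cite{KNS}. To build pairwise generating sets we first choose the cycle partitions, using a theorem of Baranyai. We then choose the permutations as in \cite{Black,FGM}, with a theorem of Haxell in place of the Local Lemma. The classification of finite simple groups enters only through quoted bounds on primitive groups.

Section~\ref{sec:hyper} sets up the hypergraph and describes it for $\sym_n$. We calculate the covering number in Section~\ref{sec:sigma}, and the clique number in Section~\ref{sec:omega}.

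\section{A hypergraph on the maximal subgroups}\label{sec:hyper}

\subsection{Definitions and first properties}

\begin{defn}
For an element $g$ of a finite group $G$, let $\cM(g)$ be the set of maximal subgroups of $G$ that contain $g$.
\end{defn}

The sets $\cM(g)$ correspond to the equivalence classes of \cite{CLRD}. We regard them as the edges of a hypergraph whose vertices are the maximal subgroups.

\begin{lemma}\label{lem:hyper}
Let $G$ be a noncyclic finite group.
\begin{enumerate}
\item[(1)] The least size of a set of maximal subgroups meeting every $\cM(g)$ is $\sigma(G)$.
\item[(2)] Elements $g$ and $g'$ generate $G$ if and only if $\cM(g)\cap\cM(g')=\emptyset$.
\item[(3)] If the maximal subgroups are given nonnegative weights so that every $\cM(g)$ has weight at least $1$, then $\omega(G)$ is at most the total weight.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) hold because every proper subgroup lies in a maximal one. Part (3) follows from (2).
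\end{proof}

From now on $n\ge16$ is even, $\sym_n$ acts on $\Omega=\{1,\dots,n\}$, and
\[
h=n/2,\qquad k=\lfloor n/3\rfloor,\qquad c_i=\binom ni .
\]
Thus $k$ is odd if $n=3k+1$, and is even otherwise. Since $c_{i-1}/c_i=i/(n-i+1)$, we have
\begin{equation}\label{eq:geom}
c_0+\dots+c_{j-1}<c_j\qquad\text{whenever } 3j\le n+1 .
\end{equation}
Fixed points count as cycles, and we often identify a cycle with its set of points. A \emph{bisection} is a partition of $\Omega$ into two sets of size $h$; there are $c_h/2$ of them.

\begin{defn}
A maximal subgroup of $\sym_n$ is \emph{large} if it is $\alt_n$, the stabiliser of a subset, or the stabiliser of a bisection. Otherwise it is \emph{small}. A triple of positive integers with sum $n$ is \emph{admissible} if some entry is odd and no entry is $h$.
\end{defn}

\begin{lemma}\label{lem:large}
Let $g\in\sym_n$.
\begin{enumerate}
\item[(1)] If $g$ is an $n$-cycle, then it lies in just one large subgroup, the stabiliser of a bisection.
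\item[(2)] If $g$ has two cycles, of odd lengths different from $h$, then the large subgroups containing $g$ are $\alt_n$ and the stabiliser of these cycles.
\item[(3)] If $g$ has three cycles, with admissible lengths, then the large subgroups containing $g$ are the stabilisers of its three cycles.
\item[(4)] If $g$ is odd and stabilises no bisection, then it has an odd number of cycles, at least three, and one of them has odd length.
\end{enumerate}
\end{lemma}

\begin{proof}
As $n$ is even, $g$ is odd if and only if it has an odd number of cycles. It stabilises a bisection if and only if it fixes a set of size $h$ or interchanges two such sets. The latter happens exactly when all its cycles have even length. The four statements follow.
\end{proof}

\subsection{Small subgroups}

A small subgroup is either primitive and does not contain $\alt_n$, or is the stabiliser of a partition into $m\ge3$ blocks of size $b\ge2$. In the second case its index is
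\[
D(b,m)=\frac{(bm)!}{(b!)^m\,m!}=\prod_{j=1}^m\binom{jb-1}{b-1}.
\]
In the first case its order is less than $3^n$, by \cite[Corollary 1.2]{Mar02}.

We shall use two standard facts about a small subgroup $M$ and an element $g$. The proportion of conjugates of $g$ lying in $M$ equals the proportion of conjugates of $M$ containing $g$. Consequently, $g$ lies in at most $|C_{\sym_n}(g)|$ conjugates of $M$.

\begin{lemma}\label{lem:blocks}
A permutation $g$ with at most three cycles preserves at most $m^2+3m+1$ partitions of $\Omega$ into $m$ blocks of equal size $b$. If $b=2$, then it preserves at most $3m+1$.
\end{lemma}

\begin{proof}
Given such a partition, group the cycles of $g$ according to the $\langle g\rangle$-orbit of blocks that they meet. A group of $s$ cycles of total length $jb$ occupies $j$ blocks. Each of these blocks meets each of the $s$ cycles in one of its $j$ orbits under $g^j$. Hence $s\le b$, and there are at most $j^{s-1}$ possibilities for these blocks. Now sum over the ways of grouping the cycles.
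\end{proof}

\begin{prop}\label{prop:small}
Suppose that $3\nmid n$. If $M$ is small and $g$ has at most three cycles, then the proportion of conjugates of $g$ that lie in $M$ is at most $2^{1-n}$.
\end{prop}

\begin{proof}
Suppose first that $M$ has $m$ blocks of size $b$. Either $b=2$ and $m\ge8$, or $b,m\ge4$. In both cases Lemma~\ref{lem:blocks} shows that $g$ lies in at most $n^2/8$ conjugates of $M$. So it is enough to prove that
\[
D(b,m)\ge 2^{bm-4}(bm)^2 .
\]
This holds for $D(2,8)=2027025$ and $D(4,4)=2627625$, and we continue by induction. Increasing $m$ by $1$ multiplies the left side by $\prod_{j=1}^{b-1}(mb+j)/j\ge 9\cdot5^{b-2}$, and the right side by at most $\frac{25}{16}2^b$. Increasing $b$ by $1$ multiplies the left side by $\prod_{j=1}^m(bm+j)/(b+1)\ge3^m$, and the right side by at most $\frac94 2^m$. The inequality follows.

Now let $M$ be primitive. Since $g$ does not have three cycles of equal length, $|C_{\sym_n}(g)|\le 2(n/3)^3$. So it is enough to prove that $2^nn^3|M|\le 27\,n!$. For $n\ge20$ this follows from $6^nn^3\le27\,n!$, which holds for $n=20$ and hence for all larger $n$. For $n=16$, the group $M$ is affine (see \cite[Appendix B]{DM}), so $|M|\le|\mathrm{AGL}_4(2)|=322560$, and the inequality holds again.
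\end{proof}

\section{The covering number}\label{sec:sigma}

Throughout this section $3\nmid n$. Put
\[
I=\begin{cases}
\{1,\dots,k\}&\text{if } n=3k+2,\\
\{1,\dots,k-2\}\cup\{k\}&\text{if } n=3k+1\ne22,\\
\{1,3,4,5,7\}&\text{if } n=22.
\end{cases}
\]

\begin{theorem}\label{thm:sigma}
Let $n\ge16$ be even and not divisible by $3$. Then
\[
\sigma(\sym_n)=1+\frac{c_h}{2}+\sum_{i\in I}c_i .
\]
\end{theorem}

For example, $\sigma(\sym_{16})=11500$ and $\sigma(\sym_{20})=152838$.

\subsection{Constructing covers}

For $n=3k+2$, the following cover is due to Mar\'oti \cite{Mar05}.

\begin{lemma}\label{lem:cover}
The group $\sym_n$ is the union of $\alt_n$, the stabilisers of the bisections, and the stabilisers of the sets whose size lies in $I$.
\end{lemma}

\begin{proof}
Let $g$ be odd and stabilise no bisection. By Lemma~\ref{lem:large}(4), it has a cycle of length at most $k$. This settles the case $n=3k+2$.

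Let $n=3k+1\neq22$. We may assume that no cycle of $g$ is shorter than $k-1$. Since $5(k-1)>n$, there are then exactly three cycles. Their lengths are not all even and $k$ is odd, so the lengths are
\begin{equation}\label{eq:twotypes}
(k-1,k,k+2)\quad\text{or}\quad(k,k,k+1).
\end{equation}
Hence $g$ fixes a set of size $k$.

Finally, let $n=22$, and suppose that $g$ has no cycle of length $1$, $3$, $5$ or $7$. It has no cycle of length $11$ either. It has at least two cycles of odd length, and at least three cycles in all. So two of its cycles have length $9$, and $g$ fixes the set of the four remaining points.
\end{proof}

\begin{ex}
For $n=3k+1\ne22$ there are other covers of the same size. In place of the sets of size $k$, take all sets of size $k-1$ or $k$ that avoid a given point. There are $c_k$ of these, and a permutation of either type in \eqref{eq:twotypes} fixes one of them.
\end{ex}

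\subsection{Inequalities satisfied by every cover}

Let $\cC$ be a set of maximal subgroups with union $\sym_n$. Suppose that it contains $\beta$ stabilisers of bisections and $s$ small subgroups. Put $\varepsilon=1$ if $\alt_n\in\cC$, and $\varepsilon=0$ otherwise.

Let $\cF$ be the family of subsets of $\Omega$ whose stabilisers belong to $\cC$. Let $f_i$ be the number of members of $\cF$ of size $i$, and put
\[
x_i=f_i/c_i,\qquad y=2^{1-n}s .
\]
Then $x_i=x_{n-i}$, and
\begin{equation}\label{eq:size}
|\cC|=\varepsilon+\beta+s+\sum_{i=1}^{h-1}f_i .
\end{equation}
Finally, let $a$ be the odd member of $\{h-2,h-1\}$. Random partitions are always ordered, and uniformly distributed among those with the given part sizes.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(1)] $\beta+\frac12c_hy\ge\frac12c_h$.
\item[(2)] $\varepsilon+x_a+y\ge1$.
\item[(3)] Let $(u,v,w)$ be admissible. The probability that a random partition of $\Omega$ with these part sizes has no part in $\cF$ is at most $y$. In particular, $x_u+x_v+x_w+y\ge1$.
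\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:small}, the small members of $\cC$ cover a proportion at most $y$ of any conjugacy class of permutations with at most three cycles. Applying Lemma~\ref{lem:large}(1) and (2) to the cycle types $(n)$ and $(a,n-a)$ gives the first two statements.

For (3), choose a random partition, and then a random cycle on each part. The result is a uniformly random permutation of type $(u,v,w)$. If no part lies in $\cF$, then by Lemma~\ref{lem:large}(3) this permutation lies in a small member of $\cC$.
\end{proof}

The main step in the proof of Theorem~\ref{thm:sigma} is the following bound.

\begin{prop}\label{prop:main}
With $W=c_1+\dots+c_{h-1}$, we have
\[
\sum_{i=1}^{h-1}f_i+Wy\ \ge\ x_a+\sum_{i\in I}c_i .
\]
\end{prop}

We prove this in the next two subsections, after deducing the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:sigma}]
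The upper bound is Lemma~\ref{lem:cover}. For the lower bound, add the inequalities in Lemma~\ref{lem:basic}(1), Lemma~\ref{lem:basic}(2) and Proposition~\ref{prop:main}. The terms $x_a$ cancel. The coefficient of $y$ is $1+W+c_h/2=2^{n-1}$, so the terms in $y$ add up to $s$. By \eqref{eq:size}, we obtain $|\cC|\ge1+c_h/2+\sum_{i\in I}c_i$.
\end{proof}

\subsection{Degrees $n=3k+2$}

Here $k\ge6$ is even, $h=3k/2+1$ and $c_{k+1}=2c_k$. The triple $(k,k+1,k+1)$ is admissible, so
\begin{equation}\label{eq:top}
x_k+2x_{k+1}+y\ge1 .
\end{equation}
Multiplying by $c_k$ shows that the members of $\cF$ of sizes $k$ and $k+1$ account for the term $c_k$. The next lemma prevents them from also replacing smaller sets.

\begin{lemma}\label{lem:kleitman}
If $1\le i\le k-1$ and $i\ne k/2$, then
\[
x_i+x_k+2x_{k+1}+2x_{2k+1-i}+3y\ge2 .
\]
\end{lemma}

\begin{proof}
Choose a random partition $(A,E,B,B')$ of $\Omega$ with part sizes $i$, $k-i$, $k+1$, $k+1$, and form
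\[
P_0=(A\cup E,B,B'),\qquad P_1=(A,B,B'\cup E),\qquad P_2=(A,B',B\cup E).
\]
Each $P_j$ is a random partition with admissible part sizes, since $k+1$ is odd and $2k+1-i\neq h$. Let $X$ be the number of the six sets
\[
A,\quad A\cup E,\quad B,\quad B',\quad B\cup E,\quad B'\cup E
\]
that lie in $\cF$, and let $Y$ be the number of the $P_j$ with no part in $\cF$.

We claim that $X+Y\ge2$. If $A\in\cF$, then $A$ contributes $1$, and $P_0$ or one of its parts contributes another. If $A\notin\cF$, then $P_1$ and $P_2$ provide separate contributions, because $A$ is their only common part. This proves the claim. Now take expectations and use Lemma~\ref{lem:basic}(3).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} for $n=3k+2$]
Put $L=c_1+\dots+c_{k-1}$, so that $L<c_k$ by \eqref{eq:geom}. Let $\xi$ be the largest $x_j$ with $k+2\le j\le h-1$. Then $x_{2k+1-i}\le\xi$ for each $i$ in Lemma~\ref{lem:kleitman}, and $x_a\le\xi$. The triple $(k/2,\,k+3,\,h-2)$ is admissible, and its last two entries lie between $k+2$ and $h-1$. So
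\begin{equation}\label{eq:half}
x_{k/2}+2\xi+y\ge1 .
\end{equation}
Add together $c_i$ times the inequality of Lemma~\ref{lem:kleitman} for each $i$, $c_{k/2}$ times \eqref{eq:half}, and $c_k-L+c_{k/2}$ times \eqref{eq:top}. Since $2c_kx_{k+1}=f_{k+1}$, this gives
\[
\sum_{i=1}^{k+1}f_i+2L\xi+(c_k+2L)y\ \ge\ L+c_k .
\]
Now
\[
2L\xi+x_a\le(2L+1)\xi\le c_{k+1}\xi\le\sum_{j=k+2}^{h-1}f_j,
\]
and $c_k+2L\le L+c_k+c_{k+1}\le W$. The result follows.
\end{proof}

\subsection{Degrees $n=3k+1$}

Here $k\ge5$ is odd and $k+2<h$, so both triples in \eqref{eq:twotypes} are admissible. We treat them together by adjoining a point to $\Omega$. Put
\[
\gamma=\frac{(k+1)(k+2)}{k(2k+1)} .
\]

\begin{lemma}\label{lem:ekr}
$f_{k-1}+f_k+\gamma(f_{k+1}+f_{k+2})+(3+2/k)\,c_k\,y\ge c_k$.
\end{lemma}

\begin{proof}
Let $\Omega^*=\Omega\cup\{\infty\}$, of size $N=3k+2$. Let $\cU$ be the family of $k$-subsets $X$ of $\Omega^*$ with $X\cap\Omega\notin\cF$, and put $\alpha=|\cU|/\binom Nk$. Then $|\cU|=c_{k-1}+c_k-f_{k-1}-f_k$ and $\frac kN\binom Nk=c_{k-1}$, so
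\begin{equation}\label{eq:alpha}
\binom Nk\Bigl(\alpha-\frac kN\Bigr)=c_k-f_{k-1}-f_k .
\end{equation}
Choose a random partition $(X,Y,Z)$ of $\Omega^*$ with part sizes $k$, $k$, $k+2$, and let $p$ be the probability that $X$ and $Y$ both lie in $\cU$.

The pair $(X,Y)$ is a random edge of the Kneser graph on the $k$-subsets of $\Omega^*$. The least eigenvalue of this graph is $-\theta$ times its valency, where $\theta=k/(N-k)$; see \cite{Lov}. Writing the characteristic function of $\cU$ as a constant plus a function of mean zero, we obtain
\[
p\ge\alpha^2-\theta\alpha(1-\alpha)
=\theta\Bigl(\alpha-\frac kN\Bigr)+(1+\theta)\Bigl(\alpha-\frac kN\Bigr)^2
\ge\theta\Bigl(\alpha-\frac kN\Bigr).
\]

On the other hand, condition on which part contains $\infty$, and delete that point. This leaves a random partition of $\Omega$ whose part sizes are, in some order, as in \eqref{eq:twotypes}. If $X,Y\in\cU$, then either $Z\cap\Omega\in\cF$ or this partition has no part in $\cF$. By Lemma~\ref{lem:basic}(3),
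\[
p\le (f_{k+1}+f_{k+2})\Big/\binom N{k+2}+y .
\]
Compare the two bounds on $p$, multiply by $\theta^{-1}\binom Nk$, and use \eqref{eq:alpha}. The lemma follows, because
\[
\theta^{-1}\binom Nk=\Bigl(3+\frac2k\Bigr)c_k=\gamma\binom N{k+2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} for $n=3k+1$]
Put $J=I\setminus\{k\}$ and $L=\sum_{i\in J}c_i$. Let $\xi$ be the largest $x_j$ with $k+1\le j\le h-1$, and let $F=f_{k+1}+\dots+f_{h-1}$. Then $x_a\le\xi\le F/c_{k+1}$.

For each $i\in J$ there is an admissible triple $(i,v,w)$ with $k+1\le v,w\le n-k-1$. Indeed, we can take $(i,k+2,2k-1-i)$ unless $i=(k-3)/2$. For this value of $i$, we take $(i,k+1,h+1)$ if $i$ is odd, and $(i,k+4,h-2)$ if $i$ is even. The last triple fails to be admissible only when $k=7$, and then $i=2\notin J$.

So $x_i+2\xi+y\ge1$ for all $i\in J$. Multiplying by $c_i$, summing, and adding Lemma~\ref{lem:ekr}, we get
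\begin{equation}\label{eq:sum}
\sum_{i=1}^kf_i+\gamma F+2L\xi+\bigl(L+(3+2/k)c_k\bigr)y\ \ge\ L+c_k .
\end{equation}
Both $c_{k+1}$ and $c_{k+2}$ are at least $\frac{11}{6}c_k$. Hence the coefficient of $y$ is at most $L+c_k+c_{k+1}+c_{k+2}\le W$.

It remains to show that $2L+1\le(1-\gamma)c_{k+1}$. For then $2L\xi+x_a\le(1-\gamma)F$, and \eqref{eq:sum} gives the result. For $i\le k-2$ we have $c_{i-1}/c_i\le(k-2)/(2k+4)$, so $L+1\le\frac{2k+4}{k+6}c_{k-2}$. Therefore
\[
\frac{2L+1}{c_{k+1}}\le\frac{2k(k-1)(k+2)}{(2k+1)(2k+3)(k+6)}\le\frac{k^2-2k-2}{k(2k+1)}=1-\gamma .
\]
The second inequality is equivalent to $9k^3-12k^2-66k-36\ge0$, which holds for $k\ge5$.
\end{proof}

This completes the proof of Theorem~\ref{thm:sigma}.

\section{The clique number}\label{sec:omega}

We now allow $n$ to be divisible by $3$. Put
\[
\omega_n=\frac{c_h}2+
\begin{cases}
\sum_{i=0}^{k-1}c_i&\text{if } n=3k,\\[3pt]
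\sum_{i=0}^{k-2}c_i+\bigl\lfloor\frac12(c_{k-1}+c_k)\bigr\rfloor&\text{if } n=3k+1,\\[3pt]
\sum_{i=0}^{k}c_i-\bigl\lceil\frac13(c_{k-2}+c_{k-1})\bigr\rceil&\text{if } n=3k+2.
\end{cases}
\]

\begin{theorem}\label{thm:omega}
For all even $n\ge16$ we have $\omega(\sym_n)\le\omega_n$. Equality holds for all sufficiently large even $n$.
\end{theorem}

\subsection{Fractional covers}

\begin{lemma}\label{lem:upper}
$\omega(\sym_n)\le\omega_n$. If $n=3k$, then also $\sigma(\sym_n)\le\omega_n$.
\end{lemma}

\begin{proof}
Give weight $1$ to $\alt_n$ and to the stabiliser of each bisection. Give the stabiliser of a set of size $i<h$ the weight $w_i$ specified below, and let all other weights be $0$. In each case the total weight has integer part $\omega_n$. By Lemma~\ref{lem:hyper}(3), it suffices to check that $\cM(g)$ has weight at least $1$ when $g$ is as in Lemma~\ref{lem:large}(4).

For $n=3k$, put $w_i=1$ for $i\le k-1$. As $k$ is even, $g$ does not have type $(k,k,k)$, so it has a cycle shorter than $k$. All weights here are $0$ or $1$, so we have a cover of size $\omega_n$.

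For $n=3k+1$, put $w_i=1$ for $i\le k-2$, and $w_{k-1}=w_k=\frac12$. If $g$ has no cycle shorter than $k-1$, then its type appears in \eqref{eq:twotypes}, and two of its cycles have weight $\frac12$.

For $n=3k+2$, put $w_i=1$ for $i\le k-3$, and
\[
w_{k-2}=w_{k-1}=\tfrac23,\qquad w_k=w_{k+1}=\tfrac13 .
\]
Suppose that $g$ has no cycle shorter than $k-2$. Five such cycles would force $n=20$ and all lengths to be $4$, so $g$ has three cycles. If the shortest has length $k$, then the type is $(k,k+1,k+1)$, of weight $1$. Otherwise the shortest has weight $\frac23$. A second cycle then has length at most $k+1$, since the even type $(k-2,k+2,k+2)$ is excluded.
\end{proof}

\subsection{Packing partitions}

\begin{defn}
A family of partitions of $\Omega$ is \emph{separated} if no part of one member is equal or complementary to a part of another.
\end{defn}

We construct separated families using the general form of Baranyai's theorem.

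\begin{theorem}[\cite{Bar}; see also \cite{BS}]\label{thm:bar}
Let $a_{ij}$, for $1\le i\le n$ and $1\le j\le t$, be nonnegative integers with $\sum_ja_{ij}=c_i$ for each $i$. Then the nonempty subsets of $\Omega$ can be divided into families $E_1,\dots,E_t$ such that $E_j$ has exactly $a_{ij}$ members of size $i$, and the numbers of members of $E_j$ through any two points differ by at most $1$.
\end{theorem}

If the sizes of the members of $E_j$ add up to $n$, then $E_j$ is a partition of $\Omega$. Suppose now that we have a list of triples with sum $n$, in which each integer $i$ occurs at most $c_i$ times altogether. Using one extra family for the surplus sets, we obtain partitions with these part sizes, no two of which share a part.

\begin{prop}\label{prop:pack}
For sufficiently large even $n$ there is a separated family $\cP$ of $\omega_n-c_h/2$ partitions with the following properties. One member has two parts, of odd sizes different from $h$. Every other member has three parts, whose sizes are admissible and at most $h+3$.
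\end{prop}

\begin{proof}
For $3\le i<k$, let $\tau_i=(i,v,w)$ be the triple with sum $n$ and $v\le w$ in which $w-v$ is least, subject to $v$ and $w$ not both being even. Then $w-v\le2$ and $w<h$, so $\tau_i$ is admissible. We make a list of admissible triples, and check that no integer $i$ occurs more than $c_i$ times. For this we use \eqref{eq:geom}, together with the fact that $c_{j+1}/c_j\to2$ as $n\to\infty$ with $j-k$ fixed.

\smallskip
\noindent\textbf{Case $n=3k$.} Take $c_i$ copies of $\tau_i$ for $3\le i\le k-1$. Here $\tau_{k-1}=(k-1,k,k+1)$, and $v\ge k+1$ in the other triples. So the entry $k$ occurs $c_{k-1}$ times. The number of entries greater than $k$ is less than $3c_{k-1}<c_{k+1}$.

\smallskip
\noindent\textbf{Case $n=3k+1$.} Take $c_i$ copies of $\tau_i$ for $3\le i\le k-2$; these have $v\ge k+1$. Add $c_{k-1}$ copies of $(k-1,k,k+2)$ and $\lfloor(c_k-c_{k-1})/2\rfloor$ copies of $(k,k,k+1)$. The entry $k$ occurs at most $c_k$ times. The number of entries greater than $k$ is less than $\frac12(c_k+c_{k-1})+2c_{k-1}<c_{k+1}$.

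\smallskip
\noindent\textbf{Case $n=3k+2$.} Take $c_i$ copies of $\tau_i$ for $3\le i\le k-3$; these have $v\ge k+2$. With $t=\lceil(c_{k-2}+c_{k-1})/3\rceil$, add the following triples.
\[
\begin{array}{ll}
\text{triple}&\text{number of copies}\\\hline
(k-2,k+1,k+3)&c_{k-2}\\
(k-1,k+1,k+2)&c_{k-1}-t\\
(k-1,k,k+3)&t\\
(k,k+1,k+1)&c_k-t
\end{array}
\]
Each entry $i$ with $3\le i\le k$ occurs $c_i$ times. The entry $k+1$ occurs $2c_k+c_{k-1}+c_{k-2}-3t\le c_{k+1}$ times. The number of larger entries is less than $c_{k-1}+3c_{k-2}<c_{k+2}$.

\smallskip
In each case the list has $\omega_n-c_h/2-c_0-c_1-c_2$ terms, and all entries are less than $h$. So Theorem~\ref{thm:bar} gives a separated family of this size. Call a set \emph{used} if it or its complement is a part of a partition already chosen. Parts of size at least $h-4$ come only from the $\tau_i$ with $i\le10$. Hence only polynomially many sets with size between $h-4$ and $h-1$ are used.

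Let $r$ be the odd member of $\{h-4,h-3\}$. For each set $A$ of size $1$ or $2$ in turn, choose a set $B$ of size $r$, disjoint from $A$, such that neither $B$ nor $A\cup B$ is used. This is possible because there are exponentially many candidates. Add the partition with parts $A$, $B$ and $\Omega\setminus(A\cup B)$. Finally, add a partition consisting of an unused set of size $r$ and its complement.
\end{proof}

\subsection{From partitions to permutations}

We need two more results. Haxell \cite{Hax} proved that if the vertices of a graph of maximum valency at most $\Delta$ are divided into classes of size at least $2\Delta$, then some independent set meets every class. Liebeck and Shalev \cite{LS} proved that $\sym_n$ has $(\frac12+o(1))n$ conjugacy classes of maximal subgroups.

Let $\cP$ be as in Proposition~\ref{prop:pack}. We define $\omega_n$ disjoint subsets of $\sym_n$, which we call \emph{cells}. For each bisection, the $n$-cycles that stabilise it form a cell. For each member of $\cP$, the permutations whose cycles are its parts form a cell. By Lemma~\ref{lem:large}, no large subgroup meets two cells.

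\begin{lemma}\label{lem:load}
If $n$ is sufficiently large, then every small subgroup $M$ satisfies
\[
\sum_{C}\frac{|M\cap C|}{|C|}\le(4/5)^n,
\]
where the sum is over all cells $C$.
\end{lemma}

\begin{proof}
Every cell has at least $(k-1)!$ elements. So if $M$ is primitive, then the sum is at most $3^n/(k-1)!$.

Let $M$ have $m\ge3$ blocks of size $b$. If $m\ge44$, then
\[
D(b,m)\ge(m!)^{b-1}\ge(m/e)^{n/2}\ge4^n .
\]
For every $m$ we have $D(b,m)\ge m^n/(m!\,(n+1)^m)$, since $n!/(b!)^m$ is the largest multinomial coefficient with $m$ parts. Hence $D(b,m)\ge\min\{m,4\}^n\,n^{-O(1)}$.

There are at most $n^2$ cycle types among the cells. The cells of one type are some of the conjugates of a single cell. These conjugates partition a conjugacy class of $\sym_n$ into sets of equal size. There are at most $2^n$ of them for types with one or two cycles, and at most $3^n$ for types with three. By Lemma~\ref{lem:blocks}, the subgroup $M$ contains a proportion at most $n^2/D(b,m)$ of the class. So for $m\ge4$ the sum is at most $(3/4)^nn^{O(1)}$. For $m=3$, the cells with one or two cycles contribute at most $(2/3)^nn^{O(1)}$.

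It remains to consider $m=3$, so that $n=3k$ with $k$ even, and a cell $C$ with three cycles. Let $g\in M\cap C$, and suppose that $g$ fixes a block. All its cycles are shorter than $2k$, so this block is a single cycle. The other two cycles are then either blocks themselves, or alternate between the other two blocks. In both cases all three lengths are even, contrary to admissibility.

So $g$ permutes the blocks cyclically, and each of its cycles meets the three blocks equally. Among the $\ell$-cycles on a set divided into three equal parts, the proportion that permute the parts cyclically is
\[
6\,((\ell/3)!)^3/\ell!\le6(\ell+1)^2\,3^{-\ell}.
\]
Therefore $|M\cap C|/|C|\le3^{-n}n^{O(1)}$. There are fewer than $2^n$ cells, so these terms also contribute at most $(2/3)^nn^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:omega}]
The upper bound is Lemma~\ref{lem:upper}, so let $n$ be large. Choose an even common multiple $K$ of the sizes of the cells. Form a graph with $K/|C|$ vertices for each element of each cell $C$, so that every cell gives a class of $K$ vertices. Join two vertices in different classes if the corresponding permutations lie in a common small subgroup.

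A permutation with at most three cycles has centraliser of order at most $n^3$. So it lies in at most $n^3$ members of each conjugacy class of small subgroups, and hence in at most $n^4$ small subgroups altogether. By Lemma~\ref{lem:load}, every vertex has valency at most $n^4(4/5)^nK\le K/2$.

Haxell's theorem now gives one permutation from each cell, such that no two lie in a common small subgroup. No two lie in a common large subgroup either. By Lemma~\ref{lem:hyper}(2), these $\omega_n$ permutations generate $\sym_n$ pairwise.
\end{proof}

\begin{cor}
If $n\ge16$ and $n\equiv\pm2\pmod6$, then $\omega(\sym_n)<\sigma(\sym_n)$. For all sufficiently large $n$, of either parity, $\omega(\sym_n)=\sigma(\sym_n)$ if and only if $n$ is odd or divisible by $3$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:sigma}, the difference $\sigma(\sym_n)-\omega_n$ is $\lceil(c_{k-2}+c_{k-1})/3\rceil$ when $n=3k+2$, and $\lceil(c_k-c_{k-1})/2\rceil$ when $n=3k+1\neq22$. For $n=22$ we subtract $231$ from the second expression, which remains positive. This proves the first claim.

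For large $n$ divisible by $6$, Theorem~\ref{thm:omega} and Lemma~\ref{lem:upper} give $\omega_n=\omega(\sym_n)\le\sigma(\sym_n)\le\omega_n$. For large odd $n$, both numbers equal $2^{n-1}$ by \cite{Black,Mar05}.
\end{proof}

We have not made the threshold in Theorem~\ref{thm:omega} explicit. The chromatic number of the generating graph lies between $\omega$ and $\sigma$, so our results also determine it for large $n$ divisible by $6$. The other even degrees would need a further idea.

\begin{prob}
For which even $n$ is $\omega(\sym_n)=\omega_n$? What is the chromatic number of the generating graph of $\sym_n$ when $n\equiv\pm2\pmod6$?
\end{prob}

\end{document}
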